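# An exact mobility edge in a 1D diagonally disordered system with exponential hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain with independent site energies in $[0,\Delta]$ and non-random exponential hopping. Kozlov observed numerically that its states above $\Delta$ look delocalised when the hopping range $R$ is large. We determine when this is true. At fixed range all states are localised. If the range at site $n$ is $An^\beta$ with $1/2<\beta<1$, the spectrum is dense pure point below $\Delta$ and purely absolutely continuous above it, and both bounds on $\beta$ are sharp. We find the spectral phase diagram for every $\beta\ge0$, with explicit decay rates and transition energies. For the homogeneous chain of length $R\ll N\le R^{2-\delta}$, we prove that an eigenvector of energy $E$ covers the fraction $(E-\Delta)_+/2E$ of the sites.

## 1. Introduction and main result

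In a periodic chain every state is a Bloch wave. With nearest-neighbour hopping, independent random site energies localise all of them [1]. Long-range hopping has been proposed as a way out. Delocalised band-edge states were predicted for hopping $|n-m|^{-\nu}$ with $1<\nu<3/2$ [2], while complete localisation is now proved for $\nu>3/2$ [3,4].

Kozlov [5] studied the hopping $v_0e^{-|n-m|/R}$ with $R\gg1$ and site energies uniform on $[0,\Delta]$. He saw a mobility edge at $E=\Delta$ in simulations, and left open whether it survives in very long chains. Later numerical and perturbative work indicates that at fixed range it does not [6,7]. We prove that it becomes a true mobility edge, exactly at $\Delta$, when the range grows suitably along the chain. This section states the results, Section 2 gives the heuristic picture, and Section 3 contains the proofs.

The Hamiltonian acts on $\ell^2(\mathbb N)$:
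$$H_{nm}=\varepsilon_n\delta_{nm}+W_{nm},\qquad W_{nm}=\frac{v\,e^{-|t_n-t_m|}}{2\sqrt{R_nR_m}},\qquad t_n=\sum_{j<n}\frac1{R_j}.\tag{1}$$
Here $v>0$, and the local range $R_n>0$ is non-decreasing. The operator $W$ is bounded. For $R_n=R$, (1) is Kozlov's model with $v=2Rv_0$.

The $\varepsilon_n$ are i.i.d. with a bounded density $\rho$, so the disorder does not decay. We assume that the support $S$ of $\rho$ is a finite union of intervals, possibly unbounded, and that $\rho$ is positive and locally Hölder continuous in the interior $S^\circ$. Put
$$\Gamma(z)=\int\frac{\rho(\varepsilon)\,d\varepsilon}{z-\varepsilon},\qquad B=\{E\in\mathbb R\setminus S:\ v\Gamma(E)>1\}.$$
For $E\in S^\circ\cup B$, let $\zeta(E)=\sqrt{1-v\Gamma(E+i0)}$ with $\operatorname{Im}\zeta>0$. The two relevant rates are
$$\kappa(E)=\operatorname{Re}\zeta(E)>0\quad(E\in S^\circ),\qquad \gamma(E)=\frac{v^2\operatorname{Var}[(E-\varepsilon_1)^{-1}]}{8\,(v\Gamma(E)-1)}>0\quad(E\in B).\tag{2}$$
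For the uniform density, $S=[0,\Delta]$ and $B=(\Delta,E_{\max})$, where $E_{\max}=\Delta/(1-e^{-\Delta/v})$ is the spectral boundary found in [5]. In this case
$$\kappa(E)=\operatorname{Re}\sqrt{1-\frac v\Delta\log\frac E{\Delta-E}+\frac{i\pi v}\Delta}.\tag{3}$$

We write pp, sc and ac for pure point, purely singular continuous and purely absolutely continuous.

**Theorem 1.** *Suppose that $\sum R_n^{-1}=\infty$ and $R_n/\log n\to\infty$. Almost surely:*

*(a) The essential spectrum of $H$ is $S\cup\overline B$.*

*(b) The spectrum in $S$ is purely singular.*

*(c) The spectrum in $B$ is ac if $\sum R_n^{-2}<\infty$, and purely singular otherwise.*

**Theorem 2.** *Let $R_n=An^\beta$ with $A>0$. Almost surely the spectral type is as follows.*

| Exponent | In $S$ | In $B$ |
|---|---|---|
| $0\le\beta<1/2$ | pp | pp |
| $\beta=1/2$ | pp | pp where $\gamma>A^2/4$, sc where $\gamma<A^2/4$ |
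| $1/2<\beta<1$ | pp | ac |
| $\beta=1$ | pp where $\kappa>A/2$, sc where $\kappa<A/2$ | ac |
| $1<\beta\le2$ | sc | discrete |
| $\beta>2$ | pp | discrete |

*Every eigenvector $\psi$, with eigenvalue $E$, satisfies*
$$\begin{aligned}\limsup_{n\to\infty}\frac{\log|\psi_n|}{n^{1-\beta}}&=-\frac{\kappa(E)}{A(1-\beta)}&&\text{if }E\in S,\ 0<\beta<1,\\ \limsup_{n\to\infty}\frac{\log|\psi_n|}{n^{1-2\beta}}&=-\frac{\gamma(E)}{A^2(1-2\beta)}&&\text{if }E\in B,\ 0<\beta<\tfrac12.\end{aligned}\tag{4}$$
*For $R_n=R$ the whole spectrum is pp, and eigenvectors decay exponentially at the Lyapunov rate $L(E)>0$. As $R\to\infty$, we have $RL(E)\to\kappa(E)$ on $S^\circ$ and $R^2L(E)\to\gamma(E)$ on $B$.*

For the uniform density and $1/2<\beta<1$, the mobility edge is therefore exactly $\Delta$, for every $v$ and $\Delta$. By (3), the decay rate vanishes there like $\frac\pi2\sqrt{v/\Delta}\,|\log(\Delta-E)|^{-1/2}$.

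At $\beta=1$ all three spectral types occur. The spectrum is pp on $(0,E_c)$, sc on $(E_c,\Delta)$ and ac on $(\Delta,E_{\max})$, where
$$\log\frac{E_c}{\Delta-E_c}=\frac\Delta v\Big(1-\frac{A^2}4\Big)+\frac{\pi^2v}{A^2\Delta}.$$

For a Cauchy or Gaussian density, $B$ is empty and there is no ac spectrum. This agrees with Kozlov's observation for Lloyd's model, and it shows that rapidly decaying tails are not enough.

Our last result concerns the original homogeneous chain. It uses Kozlov's criterion, the number of covered sites $\mathcal N(\psi)=\sum_n|\psi_n|^2/\max_n|\psi_n|^2$.

**Theorem 3.** *Restrict (1) to $N$ sites, with $R_n=R$ and the uniform density. Fix $v$, $\Delta$, $\delta_0>0$ and $E_1<E_{\max}$. Let $R\to\infty$ with $N/R\to\infty$ and $N\le R^{2-\delta_0}$. Then*
$$\max\left|\frac{\mathcal N(\psi)}N-\frac{(E-\Delta)_+}{2E}\right|\to0$$
*in probability, where the maximum is over all eigenvectors with eigenvalue $E\le E_1$.*

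The closest earlier work is Sadel's study of antitrees [8]. He proved ac spectrum when the reciprocal shell sizes are summable, and a pp/sc/ac transition in the growth rate. Those results hold outside the support of the potential, and he posed the spectral type inside the support as an open problem. Our treatment of $B$ follows his approach and that of Kiselev, Last and Simon for decaying potentials [9]. Localisation at fixed $R$ is a routine consequence of standard theorems.

The main new step is inside $S$, where the transfer matrix entries have no mean and their singular energies are dense. We compute the growth rate there exactly. This gives the localised side of the edge and the transitions at $\beta\ge1$. The resulting formula for $\kappa$ is the one known for Cauchy disorder [10], although $\rho$ is not assumed to be Cauchy. For comparison, mobility edges with an i.i.d. potential have been proved on Bethe lattices of large degree with unbounded potentials [11]. Our proofs use the exponential form of the hopping, and we make no claim about other kernels.

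## 2. Qualitative treatment

This section is heuristic and is not used in the proofs.

A stretch of $R$ sites resembles the infinite-range model of [5], which was studied rigorously in [12]. That model is governed by the average of
$$q_n=\frac v{E-\varepsilon_n}$$
over its sites. The exponential kernel is the Green function of $1-d^2/dt^2$, so different stretches are coupled through
$$-u''+u=\sum_n\frac{q_n}{R_n}\,\delta(t-t_n)\,u,\qquad\psi_n=\frac{q_n\,u(t_n)}{\sqrt{R_n}}.$$

Outside $S$ the $q_n$ are bounded, and their average is $v\Gamma(E)+O(R^{-1/2})$. For $E\in B$, the function $u$ is then a weakly scattered plane wave, whose logarithmic amplitude grows by $\gamma/R^2$ per site. This is the scale given by Kozlov's comparison of level spacings with disorder shifts, at fixed $v$.

Inside $S$ the $q_n$ have Cauchy tails, so their average keeps fluctuating however large $R$ is. Cauchy disorder acts like a complex potential. It replaces $\Gamma(E)$ by $\Gamma(E+i0)$ and gives the growth $\kappa/R$ per site.

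A mobility edge should therefore appear when $\sum R_n^{-2}$ converges and $\sum R_n^{-1}$ diverges. Near the borderline cases one must also check whether the decaying solution is square summable.

## 3. Explanation

We now prove the theorems. Put $h_n=1/R_n$. The letters $C,c$ denote positive constants, which may depend on $E$, $v$, $\rho$ and an upper bound for $h_1$, and in Section 3.5 also on $A$ and $\beta$.

### 3.1 Transfer matrices

Comparison with an integral gives $\sum_mh_me^{-|t-t_m|}\le2e^{h_1}$ for all $t$. For $\psi\in\ell^2$ define
$$u(t)=\tfrac12\sum_m\sqrt{h_m}\,e^{-|t-t_m|}\psi_m,\qquad X_n=\binom{x_n}{y_n}=\binom{u(t_n)}{u'(t_n-0)}.$$
Then $(W\psi)_n=v\sqrt{h_n}\,x_n$, and
$$x_n+y_n=\sum_{m\ge n}\sqrt{h_m}\,e^{t_n-t_m}\psi_m,\qquad x_n-y_n=\sum_{m<n}\sqrt{h_m}\,e^{t_m-t_n}\psi_m.\tag{5}$$
By Cauchy–Schwarz, $\|X_n\|^2\le C\sum_me^{-|t_n-t_m|}|\psi_m|^2$. Hence
$$\sup_n\|X_n\|\le C\|\psi\|,\qquad\sum_nh_n\|X_n\|^2\le C\|\psi\|^2.\tag{6}$$
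In particular $W$ is bounded, so $H$ is self-adjoint on the domain of its diagonal part. From (5),
$$X_{n+1}=P_n\binom{x_n}{y_n-\sqrt{h_n}\,\psi_n},\qquad x_1=y_1,\qquad x_n+y_n\to0,\tag{7}$$
where $P_n=\begin{pmatrix}\cosh h_n&\sinh h_n\\ \sinh h_n&\cosh h_n\end{pmatrix}$. Conversely, (7) determines $X$ from $\psi$, because two sequences obeying its first two conditions differ by a multiple of $e^{t_n}(1,1)^T$.

For $E\notin\{\varepsilon_n\}$, the equation $(E-H)\psi=f$ reads
$$\psi_n=\sqrt{h_n}\,q_nx_n+\frac{f_n}{E-\varepsilon_n}.\tag{8}$$
For $f=0$ this gives
$$X_{n+1}=T_nX_n,\qquad T_n=P_n\begin{pmatrix}1&0\\-h_nq_n&1\end{pmatrix}\in SL_2(\mathbb R).$$

A *solution* is a non-zero real sequence obeying this recursion, and its *wave function* is $\psi_n=\sqrt{h_n}\,q_nx_n$. A solution is *admissible* if $\psi\in\ell^2$ and $x_n+y_n\to0$. Let $X^-$ be the solution with $X_1^-=(1,1)^T$, and let $\psi^-$ be its wave function. Then $E\notin\{\varepsilon_n\}$ is an eigenvalue exactly when $X^-$ is admissible.

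### 3.2 From solutions to spectral type

Let $\mu_n$ be the spectral measure of the basis vector $\delta_n$, and let $I$ be a fixed open set. We use two results of Simon and Wolff [13].

- **(SW1)** If a Lebesgue-null set $Z$ depends measurably on the $\varepsilon_m$ with $m\ne n$ only, then $\mu_n(Z)=0$ almost surely.
- **(SW2)** If almost surely $\int(s-E)^{-2}d\mu_n(s)<\infty$ for a.e. $E\in I$, then $\mu_n$ is almost surely pure point on $I$.

By (SW1), the endpoints of $S$ almost surely carry no spectral weight. We use Fubini's theorem to exchange "for a.e. $E$" and "almost surely" without further comment.

**Lemma 1.**

*(i) If for a.e. $E\in I$ an admissible solution exists almost surely, then the spectrum in $I$ is almost surely pp.*

*(ii) Almost surely no $\varepsilon_m$ is an eigenvalue. If a measurable property of $(E,\varepsilon_2,\varepsilon_3,\dots)$ holds almost surely for a.e. $E\in I$, then almost surely it holds at every eigenvalue in $I$.*

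*(iii) If for a.e. $E\in I$ we have $\|X_n^-\|\to\infty$ almost surely, then almost surely there is no ac spectrum in $I$.*

*Proof.* (i) Discard the countably many $E$ that are eigenvalues or equal some $\varepsilon_m$. An admissible solution $X^+$ is then linearly independent of $X^-$. Choose $c_\pm$ with
$$c_+X_{n+1}^+-c_-X_{n+1}^-=-P_n\binom0{\sqrt{h_n}/(E-\varepsilon_n)}.$$
Use $c_-X^-$ up to site $n$ and $c_+X^+$ after it. By (7) and (8), this yields $\psi\in\ell^2$ with $(E-H)\psi=\delta_n$. Hence $\int(s-E)^{-2}d\mu_n\le\|\psi\|^2$, and (SW2) applies for every $n$.

(ii) By (SW1), $\mu_n(\{\varepsilon_m\})=0$ for all $n\ne m$. An eigenvector with eigenvalue $\varepsilon_m$ would therefore be a multiple of $\delta_m$, which is impossible because $W_{nm}>0$. So every eigenvector is a multiple of $\psi^-$. Since $\psi_1^-\ne0$, every eigenvalue is an atom of $\mu_1$. Now apply (SW1) with $n=1$.

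(iii) We adapt an argument of Last and Simon [14]. Write $G=(E+i0-H)^{-1}$, and put $D_f(E)=-\operatorname{Im}\langle f,Gf\rangle$ for real $f$. Then $\int D_f\,dE\le\pi\|f\|^2$ and $|\operatorname{Im}\langle f,Gf'\rangle|^2\le D_fD_{f'}$.

By (6), $x_n=\langle f_n,\psi\rangle$ and $y_n=\langle f_n',\psi\rangle$ for real vectors $f_n,f_n'$ of bounded norm. Take $\psi=(E+i\eta-H)^{-1}\delta_j$ and let $\eta\downarrow0$. For a.e. $E$, all the $\psi_n$ and $X_n$ have finite limits. The source $\delta_j$ is real, so their imaginary parts obey the homogeneous equations. Thus $\operatorname{Im}X_n=\alpha X_n^-$ and $D_{\delta_j}=-\alpha\psi_j^-$ for some $\alpha=\alpha(E)$, and
$$\alpha^2\|X_n^-\|^2\le D_{\delta_j}\,(D_{f_n}+D_{f_n'}).$$
By Fatou's lemma, the right side has a finite lower limit for a.e. $E$. Hence $\alpha=0$ and $D_{\delta_j}=0$ a.e. on $I$, for every $j$. ∎

### 3.3 Growth of solutions

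Fix $E\in S^\circ\cup B$ and put $g=v\Gamma(E+i0)=1-\zeta^2$. For a solution define
$$F_n=y_n+\zeta x_n,\qquad w_n=x_n/F_n.$$
Since $\operatorname{Im}\zeta>0$, we have $|F_n|\asymp\|X_n\|$ and $|w_n|\le C$. Also $\operatorname{Im}(1/w_n)=\operatorname{Im}\zeta$ whenever $w_n\ne0$. The identity $x+\zeta y=\zeta(y+\zeta x)+gx$ gives
$$\frac{F_{n+1}}{F_n}=b\,(1-hq_nw_n)+g\,w_n\sinh h,\qquad h=h_n,\quad b=\cosh h+\zeta\sinh h.\tag{9}$$
Set
$$(\lambda,\tau_n)=(\kappa,\ t_n)\ \text{ if }E\in S^\circ,\qquad(\lambda,\tau_n)=\Big(\gamma,\ \sum_{j<n}h_j^2\Big)\ \text{ if }E\in B.$$

**Lemma 2.** *There is a deterministic function $e(h)$, tending to $0$ as $h\to0$, with the following property. Let $h_n$ be small enough, and let $X$ be a solution with $X_n$ independent of $\varepsilon_n,\varepsilon_{n+1},\dots$ Then for $m\ge n$,*
$$\Big|\log\frac{|F_m|}{|F_n|}-\lambda(\tau_m-\tau_n)-M_m\Big|\le Ch_n+\sum_{j=n}^{m-1}e(h_j)(\tau_{j+1}-\tau_j),$$
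*where $M$ is a martingale with $M_n=0$ and $\mathbb E(M_{j+1}-M_j)^2\le C(\tau_{j+1}-\tau_j)$.*

*Proof.* Let $\mathbb E_j$ denote expectation over $\varepsilon_j$ with the past fixed. Write $h=h_j$ and $w=w_j$.

*Energies in $S^\circ$.* Factor (9) as
$$\frac{F_{j+1}}{F_j}=d\,\Big(1+\frac z{E-\varepsilon_j}\Big),\qquad d=b+gw\sinh h,\qquad z=\frac{-hv}{1/w+g\sinh h/b},$$
with $z=0$ if $w=0$. Then
$$d=1+h(\zeta+gw)+O(h^2),\qquad z=-hvw+O(h^2).$$
The denominator of $z$ has imaginary part $\operatorname{Im}\zeta+O(h)>0$. So $z$ is zero or lies in the upper half-plane, whatever the past.

By the Plemelj–Privalov theorem, $\Gamma$ extends continuously from the upper half-plane to $S^\circ$. Therefore, uniformly in $w$,
$$\mathbb E_j\log\Big|1+\frac z{E-\varepsilon_j}\Big|=\operatorname{Re}\int_0^1z\,\Gamma(E+sz)\,ds=-h\operatorname{Re}(gw)+o(h).$$
This cancels the $w$-dependent term of $\log|d|$, and leaves
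$$\mathbb E_j\log|F_{j+1}/F_j|=\kappa h+o(h).$$
For the variance, rescaling gives
$$\mathbb E_j\log^2\Big|1+\frac z{E-\varepsilon_j}\Big|\le\|\rho\|_\infty|z|\,\sup_\theta\int_{\mathbb R}\log^2\Big|1+\frac{e^{i\theta}}s\Big|\,ds\le Ch.$$
Take for $M$ the sum of the centred increments of $\log|F_j|$.

*Energies in $B$.* Here $\zeta=ik$ with $k^2=g-1$, and $\xi_j=q_j-g$ is bounded and centred. Put $\omega_j=\overline{F_j}/F_j=1-2ikw_j$. Expanding (9) gives
$$\log\frac{F_{j+1}}{F_j}=ikh-h\xi_jw_j+h^2\Big[\frac g2\,\omega_j+\frac{\xi_j^2}{8k^2}(1-\omega_j)^2\Big]+O(h^3),\tag{10}$$
uniformly for $E$ in compact subsets of $B$. The real part has conditional variance $O(h^2)$ and conditional mean
$$h^2\gamma+h^2\operatorname{Re}\big[(g/2-2\gamma)\,\omega_j+\gamma\,\omega_j^2\big]+O(h^3).$$

It remains to sum the oscillating terms. For $p=1,2$, the imaginary part of (10) gives $\mathbb E_j\omega_{j+1}^p=(1-2ipkh)\,\omega_j^p+O(h^2)$. Thus
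$$h_j^2\omega_j^p=\frac{h_j}{2ipk}(\omega_j^p-\omega_{j+1}^p)+\frac{h_j}{2ipk}(\omega_{j+1}^p-\mathbb E_j\omega_{j+1}^p)+O(h_j^3).$$
Since $h_j$ is non-increasing, summation by parts bounds the sum of the first terms by $Ch_n$. The second terms are martingale differences of size $O(h_j^2)$, and we include them in $M$. ∎

**Lemma 3.** *Suppose that $h_n\to0$ and $\tau_n\to\infty$. Almost surely $\tau_n^{-1}\log\|X_n^-\|\to\lambda$, and there is a solution $X^+$ with $\tau_n^{-1}\log\|X_n^+\|\to-\lambda$. Every solution not proportional to $X^+$ has the rate $+\lambda$.*

*Proof.* We have $\sum_j(\tau_{j+1}-\tau_j)/\tau_{j+1}^2<\infty$, so the martingale strong law gives $M_n/\tau_n\to0$. By Lemma 2, each fixed initial vector has the rate $\lambda$ almost surely. The same then holds for $\|T_{n-1}\cdots T_1\|$.

Let $n_j=\min\{n:\tau_n\ge j\}$ and
$$Y_j=\max_{n_j\le m\le n_{j+1}}\log\|T_{m-1}\cdots T_{n_j}\|.$$
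Apply Lemma 2 to the two basis vectors at site $n_j$, and use Doob's inequality. This gives $\mathbb EY_j^2\le C$ for large $j$. By Borel–Cantelli, $Y_j=o(j)$ almost surely.

We now use Ruelle's deterministic theorem [15]. Suppose that $K_j\in SL_2(\mathbb R)$, $\log\|K_j\|=o(j)$ and $j^{-1}\log\|K_j\cdots K_1\|\to\lambda>0$. Then one line of vectors has the rate $-\lambda$, and all other vectors have the rate $\lambda$. Apply this to the products over the blocks $[n_j,n_{j+1})$. Inside a block, norms change by a factor of at most $e^{Y_j}$. ∎

### 3.4 Proof of Theorem 1

Part (b), and the singular case of (c), follow from Lemmas 3 and 1(iii).

*Absolute continuity.* Assume that $\sum h_n^2<\infty$. We derive a formula of Carmona's type [16]. Let $H_N$ be the restriction of $H$ to the first $N$ sites, and put
$$\varphi_N(m)=\sqrt{h_m}\,e^{t_m-t_{N+1}}\quad(m\le N),\qquad\tilde H_N=H_N-\tfrac{iv}2|\varphi_N\rangle\langle\varphi_N|.$$
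Write $X_{N+1}^-=(x,y)^T$. Summing the recursion as in (5), we find on the first $N$ sites
$$(E-H_N)\psi^-=\tfrac v2(x+y)\,\varphi_N,\qquad\langle\varphi_N,\psi^-\rangle=x-y.\tag{11}$$

For $E\in B$, the matrix $E-\tilde H_N$ is invertible. Indeed, a null vector would be orthogonal to $\varphi_N$ and an eigenvector of $H_N$, hence a multiple of $\psi^-$. Then (11) would force $x=y=0$. For $\tilde G=(E-\tilde H_N)^{-1}$, (11) gives
$$-\operatorname{Im}\tilde G_{jj}=\frac v2\,|(\tilde G\varphi_N)_j|^2=\frac{(\psi_j^-)^2}{v\,\|X_{N+1}^-\|^2}.\tag{12}$$

For $\operatorname{Im}z>0$, the function $(z-\tilde H_N)^{-1}_{jj}$ is the Stieltjes transform of a probability measure $\mu_j^N$. Its density on $B$ is $1/\pi$ times (12). The vectors $\varphi_N$ are bounded, and they tend weakly to zero because $t_N\to\infty$. So the hopping part of $\tilde H_N$ converges strongly to $W$. The resolvent identity then shows that $\mu_j^N\to\mu_j$ weakly.

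Let $I\subset B$ be a compact interval. By (10), for large $n$ and uniformly on $I$,
$$\mathbb E_n|F_{n+1}|^{-4}\le(1+Ch_n^2)\,|F_n|^{-4}.$$
The finitely many earlier $T_n$ are bounded on $I$. Hence $\sup_N\mathbb E\int_I\|X_N^-\|^{-4}dE<\infty$. By Fatou's lemma, almost surely the densities (12) are bounded in $L^2(I)$ along a subsequence. Thus $\mu_j$ is absolutely continuous in the interior of $I$, for every $j$. Exhausting $B$ by such intervals proves (c).

*Essential spectrum.* We have $\|W\delta_n\|^2\le Ch_n\to0$, and every point of $S$ is a limit point of the $\varepsilon_n$. So $S\subset\sigma_{\rm ess}(H)$.

Now let $E\notin S$ and $g=v\Gamma(E)$. Write $W=vV^*V$, where $V:\ell^2\to L^2(0,\infty)$ is given by
$$(V\psi)(t)=\sum_{t_m<t}\sqrt{h_m}\,e^{t_m-t}\psi_m.$$
With $Q=\operatorname{diag}(q_n)$, the operator $E-H$ is Fredholm exactly when $1-V^*VQ$ is. This holds exactly when $1-VQV^*$ is Fredholm.

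The quadratic form of $VQV^*$ is $\sum h_nq_n|\tilde f(t_n)|^2$, where $\tilde f(t)=\int_t^\infty e^{t-s}f(s)\,ds$ satisfies $\|\tilde f\|_{H^1}\le C\|f\|$. The form $\int_0^\infty|\tilde f|^2dt$ is that of the Dirichlet resolvent $K=(1-d^2/dt^2)^{-1}$, whose essential spectrum is $[0,1]$.

Let $\nu=\sum h_nq_n\delta_{t_n}-g\,dt$ and $\nu_j=\sup_{0<s\le1}|\nu([j,j+s))|$. If $n$ is the first site with $t_n\ge j$, Hoeffding's maximal inequality gives $\mathbb P(\nu_j>\delta)\le2e^{-c\delta^2R_n}$ for fixed $\delta>0$ and large $j$. This is summable because $R_n/\log n\to\infty$. So $\nu_j\to0$ almost surely. Integration by parts gives
$$\Big|\int_{[j,j+1)}|\tilde f|^2d\nu\Big|\le C\nu_j\|\tilde f\|_{H^1(j,j+1)}^2.$$
Each unit interval contributes a compact operator, so $VQV^*-gK$ is compact. This holds almost surely for all rational $E\notin S$, and then for all $E\notin S$ by norm continuity. Hence $E\in\sigma_{\rm ess}(H)$ exactly when $g\ge1$. Since $\Gamma$ is strictly decreasing on each component of $\mathbb R\setminus S$, this proves (a). ∎

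### 3.5 Proof of Theorem 2

Since $\rho$ is bounded, $\mathbb E|q_n|^p<\infty$ for all $p<1$. Choosing $p$ with $sp>1$ shows that almost surely
$$\sum_nn^{-s}|q_n|<\infty\qquad\text{for every }s>1.\tag{13}$$
For $0<\beta\le1$, Theorem 1 supplies the ac entries of the table and excludes ac spectrum elsewhere.

*Constant range.* The $T_n$ are i.i.d. with $\mathbb E\log\|T_n\|<\infty$. Furstenberg's theorem [17] applies if they generate a non-compact group that preserves no finite set of lines. It then gives a rate $L(E)>0$, at which each fixed non-zero vector grows almost surely.

For two different values of $q_n$, the matrix $T(q)^{-1}T(q')$ is a non-trivial lower triangular unipotent matrix. So the group is non-compact, and a finite invariant set could contain only the line through $(0,1)^T$. The matrices $T_n$ do not preserve that line.

By Ruelle's theorem, the conclusion of Lemma 3 holds for every real $E$ with $(\lambda,\tau_n)=(L(E),n)$. Dividing the estimate of Lemma 2 by $m$ and letting $m\to\infty$ gives the two limits of $L(E)$.

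*The cases where $\tau_n$ grows like a power of $n$.* These are $\beta=0$, the case $E\in S^\circ$ with $\beta<1$, and the case $E\in B$ with $\beta<1/2$. By (13), $X^+$ is admissible, so the spectrum is pp by Lemma 1(i).

By Lemma 1(ii), both (13) and the dichotomy of Lemma 3 hold at every eigenvalue. By (6), the eigenvector must belong to $X^+$. Therefore $\limsup\tau_n^{-1}\log|\psi_n|\le-\lambda$.

Suppose that this inequality were strict. By (5), $x_n+y_n$ would decay at a faster rate than $\lambda$. So would $x_n=\psi_n/(\sqrt{h_n}\,q_n)$ along the infinitely many sites with $|q_n|\ge c$. This contradicts the rate of $X^+$, and proves (4).

*The case $\beta=1/2$, $E\in B$.* Now $\|X_n^+\|=n^{-\gamma/A^2+o(1)}$, and the $q_n$ are bounded. If $\gamma>A^2/4$, then $\sum h_n\|X_n^+\|^2<\infty$, so $X^+$ is admissible. If $\gamma<A^2/4$, then $\sum h_n\|X_n\|^2=\infty$ for every solution. In that case (6) and Lemma 1(ii) exclude eigenvalues, and the spectrum is sc.

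*The case $\beta=1$, $E\in S^\circ$.* Now $\|X_n^+\|=n^{-\kappa/A+o(1)}$, so the wave function of $X^+$ obeys $|\psi_n|\le n^{-1/2-\kappa/A+o(1)}|q_n|$. If $\kappa>A/2$, then $X^+$ is admissible by (13).

Let $\kappa<A/2$. We show that every solution has an unbounded wave function, which excludes eigenvalues by Lemma 1(ii). Fix a small $\delta>0$. Let $u$ be the continuous function with $u''=u$ between the points $t_m$ and with data $X_m$ at $t_m-0$. Its derivative jumps by $-h_mq_mu(t_m)$ at $t_m$. Let $U$ be the maximum of $|u|$ on $[t_n,t_{2n}]$, an interval of length of order one.

On this interval the mean of $u'$ is $O(U)$. By (13), for large $n$ the total variation of $u'$ is at most $Un^\delta$. So $|u'|\le CUn^\delta$ there. For large $n$ this has two consequences:

- We have $U\ge cn^{-\delta}\|X_{2n}\|\ge n^{-\kappa/A-2\delta}$.
- We have $|x_m|\ge U/2$ on a run of at least $n^{1-2\delta}$ consecutive sites in $[n,2n]$.

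Since $\rho$ is positive and continuous at $E$, the probability that some run of this length has no site with $|q_m|\ge n^{1-3\delta}$ is at most $2ne^{-cn^\delta}$. By Borel–Cantelli, for all large $n$ our run contains such a site. At that site $|\psi_m|\ge cn^{1/2-\kappa/A-5\delta}$, which tends to infinity if $\delta$ is small.

*The case $\beta>1$.* The operator $W\ge0$ has finite trace. By the theorems of Weyl and Kato–Rosenblum, the essential spectrum is $S$ and there is no ac spectrum.

By (13), $\sum\|T_n-1\|<\infty$, so $T_n\cdots T_1$ converges to an invertible matrix. The solutions with $x_n+y_n\to0$ are therefore the multiples of a single one with $x_n\to1$. It is admissible exactly when $\sum n^{-\beta}q_n^2<\infty$.

For $\beta>2$ this series converges by (13). For $\beta\le2$ and $E\in S^\circ$ it diverges, because $\sum\mathbb P(|q_n|>n)=\infty$ and the $q_n$ are independent. Lemma 1 gives the last two rows of the table. ∎

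### 3.6 Proof of Theorem 3

Call a set of $\lfloor\sqrt R\rfloor$ consecutive sites a *run*. We work on the event that, in every run, the empirical distribution function of the $\varepsilon_n$ is uniformly within $R^{-1/8}$ of the true one. By the Dvoretzky–Kiefer–Wolfowitz inequality, this event fails with probability at most $2Ne^{-cR^{1/4}}$. All eigenvalues are positive, since $W\ge0$ and $\varepsilon_n>0$. Fix a small $\delta>0$.

*Energies $E\le\Delta+\delta$.* The constants here do not depend on $E$ or $\delta$. Normalise $\max|\psi_n|=1$ and put $f=\sqrt h\,u$. Then $|f|\le C$, $|f'|\le C$ and
$$(E-\varepsilon_n)\psi_n=vf(t_n).$$
Let $U=\max_n|f(t_n)|$. If $U\ge\delta$, then for large $R$ we have $|f(t_n)|\ge U/2$ on a whole run. That run contains a site with $|E-\varepsilon_n|\le2\delta$, so $vU/2\le2\delta$. Thus $U\le C\delta$ in either case.

It follows that $|\psi_n|\le C\sqrt\delta$ whenever $|E-\varepsilon_n|>\sqrt\delta$. There are at most $C\sqrt\delta N$ other sites. Hence $\mathcal N(\psi)/N\le C\sqrt\delta$, while $(E-\Delta)_+/2E\le C\delta$.

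*Energies in $I=[\Delta+\delta,E_1]$.* For a fixed initial vector, (10) gives
$$\log(F_n/F_1)-ikt_n=-h\sum_{j<n}\xi_jw_j+O(Nh^2),\qquad Nh^2\le R^{-\delta_0}.$$
By Azuma's maximal inequality, the martingale on the right stays below $R^{-\delta_0/4}$ for all $n\le N+1$, except with probability at most $4\exp(-cR^{\delta_0/2})$. Take a union bound over a grid of spacing $R^{-2}$ in $I$, for $X^-$ and one other initial vector. At the grid points, all products $T_{m-1}\cdots T_n$ are then bounded.

We have $\|T_n(E)-T_n(E')\|\le Ch|E-E'|$ and $NhR^{-2}\to0$. The discrete Gronwall inequality therefore extends the estimate from the grid to all of $I$. So for $X^-$,
$$F_n=F_1e^{ikt_n}(1+o(1)),$$
uniformly in $E\in I$ and $n\le N+1$.

By (11), the eigenvalues in $I$ are the zeros of $x_{N+1}^-+y_{N+1}^-$. Since $t_N\to\infty$, every fixed subinterval of $I$ contains such zeros. Because $x_n=\operatorname{Im}F_n/k$, each eigenvector is proportional to
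$$\psi_n=\frac{\sin(kt_n+\theta)+o(1)}{E-\varepsilon_n}.$$

The sine is constant up to $o(1)$ on each run, and it completes a diverging number of periods. Also $\mathbb E(E-\varepsilon_1)^{-2}=1/(E(E-\Delta))$, and every run contains an $\varepsilon_n$ within $o(1)$ of $\Delta$. Therefore, uniformly on $I$,
$$\sum_n\psi_n^2=\frac{N(1+o(1))}{2E(E-\Delta)},\qquad\max_n\psi_n^2=\frac{1+o(1)}{(E-\Delta)^2}.$$
Their ratio is $N(E-\Delta)(1+o(1))/2E$. Letting $\delta\to0$ completes the proof. ∎

## References

1. H. Kunz and B. Souillard, Commun. Math. Phys. 78 (1980), 201.
2. A. Rodríguez, V. A. Malyshev, G. Sierra, M. A. Martín-Delgado, J. Rodríguez-Laguna and F. Domínguez-Adame, Phys. Rev. Lett. 90 (2003), 027404.
3. V. Jakšić and S. Molchanov, Rev. Math. Phys. 11 (1999), 103.
4. H. Jiang and Y. Shi, *All-disorder localization for the one-dimensional Anderson model with power-law hopping*, arXiv:2611.02724.
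5. G. G. Kozlov, *Delocalised states in 1D diagonally disordered system*, arXiv:cond-mat/0402308.
6. J. Biddle, D. J. Priour, B. Wang and S. Das Sarma, Phys. Rev. B 83 (2011), 075105.
7. R. Sepehrinia, *Localization and delocalization in one-dimensional systems with translation-invariant hopping*, arXiv:2011.01008.
8. C. Sadel, *Anderson transition at 2 dimensional growth rate on antitrees and spectral theory for operators with one propagating channel*, arXiv:1501.04287. See also arXiv:1703.08055.
9. A. Kiselev, Y. Last and B. Simon, Commun. Math. Phys. 194 (1998), 1.
10. P. Lloyd, J. Phys. C 2 (1969), 1717. For the continuum model see A. Comtet, C. Texier and Y. Tourigny, arXiv:2110.01522.
11. A. Aggarwal and P. Lopatto, *Mobility edge for the Anderson model on the Bethe lattice*, arXiv:2503.08949.
12. M. Aizenman, M. Shamis and S. Warzel, Ann. Henri Poincaré 16 (2015), 1969.
13. B. Simon and T. Wolff, Comm. Pure Appl. Math. 39 (1986), 75.
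14. Y. Last and B. Simon, Invent. Math. 135 (1999), 329.
15. D. Ruelle, Publ. Math. IHÉS 50 (1979), 27.
16. R. Carmona, J. Funct. Anal. 51 (1983), 229.
17. P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.
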